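\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\YF}{\mathbb{YF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}
\title{Rigidity of the Young Lattice and of Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

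\begin{abstract}
The Young lattice $\Y$ is one of uncountably many graded graphs whose up and down operators satisfy the Weyl relation $DU-UD=r$. All of these graphs have a Plancherel measure and a Robinson--Schensted correspondence. We determine which of them also have the algebraic structures behind the asymptotic theory of $\Y$.

Our first main result is that the powers $\Y^r$ are the only ones which are multiplicative in the sense of Vershik and Kerov, and that their multiplication is necessarily that of Schur functions. This characterizes Schur functions in the manner of Zelevinsky, but with no coproduct, and with integrality required only of the Pieri rule. It follows that no other differential poset comes from a combinatorial Hopf algebra.

Second, for $r=1$, we show that a single nondegenerate Pieri operator of degree two commuting with $U$ forces the graph to be $\Y$. Hence no other $1$-differential poset supports Schur processes built from nondegenerate symmetric skew functions. Third, we prove a converse to the Kerov--Olshanski theorem: for $r=1$, the relative dimensions span a filtered algebra only on $\Y$.

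The main tool is a Liouville theorem for operators commuting with $U$, which we obtain from a martingale estimate for the Plancherel growth process.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Much of the enumerative theory of Young tableaux follows from one identity, the Weyl relation $DU-UD=1$ between the operators which add and remove a cell. This observation led Stanley \cite{Sta} and Fomin \cite{Fom94} to differential posets and dual graded graphs. There are uncountably many $1$-differential posets \cite{Lew}, and for large $r$ the $r$-differential posets contain all finite projective planes \cite{SZ}. Each of them has a Plancherel measure.

The probability theory of the Young lattice $\Y$ uses more than the Weyl relation. Extremal harmonic functions are recognized through the multiplication of Schur functions \cite{BO}. Schur measures and processes \cite{Oko}, \cite{OR} are built from commuting Pieri operators. Kerov's central limit theorem is proved in the algebra of polynomial functions on diagrams \cite{KO}, \cite{IO}.

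One would like to have these structures on other differential posets. The test case has been the Young--Fibonacci lattice $\YF$, where Okada \cite{Oka} constructed clone Schur functions, and Goodman and Kerov \cite{GK} used them to find the Martin boundary. Petrov and Scott \cite{PS} recently developed the probabilistic theory of clone Schur functions, and proposed clone Schur processes and a Hopf algebraic theory as further goals. The analogy, however, breaks in several places. Okada's ring is noncommutative, clone Schur functions are not symmetric, and their positive specializations are typically not extremal.

We show that such departures cannot be avoided, either on $\YF$ or on any other candidate. There are three results.

\smallskip\noindent
\textbf{1.~Classification of multiplicative graphs.}
Only the powers $\Y^r$ carry a commutative product with nonnegative structure constants compatible with the branching. This product is unique.

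\smallskip\noindent
\textbf{2.~Commuting Pieri operators.}
For $r=1$, only $\Y$ has an analogue of the operator adding a horizontal strip of two cells.

\smallskip\noindent
\textbf{3.~Polynomial functions.}
For $r=1$, only $\Y$ has a Kerov--Olshanski algebra.

\smallskip\noindent
We now give the precise statements.

\subsection{Self-dual graphs and multiplicativity}

Let $\G=\bigsqcup_{n\ge0}\G_n$ be a graded graph with finite levels and $\G_0=\{\varnothing\}$. Vertices $x\in\G_n$ and $y\in\G_{n+1}$ are joined by $\varkappa(x,y)\in\mathbb Z_{\ge0}$ edges. When $\varkappa(x,y)>0$, we write $x\nearrow y$ and say that $y$ covers $x$. This generates a partial order $\le$, and we assume that $\varnothing$ is its least element. Let $V=\bigoplus V_n$ be the real vector space with orthonormal basis $\G$, and put
\[
Ux\coloneqq\sum\nolimits_y\varkappa(x,y)\,y,\qquad D\coloneqq U^*.
\]
For an operator $R$ we write $R(x,y)\coloneqq\langle Rx,y\rangle$. Inequalities between vectors or between operators are understood entrywise.

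\begin{definition}
We call $\G$ a \emph{self-dual graph} with parameter $r\ge1$ if $DU-UD=r$ and the edges at $\varnothing$ are simple. Then $\G_1$ consists of $r$ vertices $e_1,\dots,e_r$, and we set $\bp\coloneqq e_1+\dots+e_r$. When all edges are simple, $\G$ is an \emph{$r$-differential poset}.
\end{definition}

\begin{definition}
A \emph{positive product} on $\G$ is a graded associative product on $V$ with unit $\varnothing$ such that $Ux=\bp\cdot x$ for all $x$, and all structure constants in the basis $\G$ are nonnegative real numbers. Following Vershik and Kerov, $\G$ is called \emph{multiplicative} if it has a commutative positive product.
\end{definition}

The model example is $\Y^r$. Here $V=\Lambda^{\otimes r}$, where $\Lambda$ is the algebra of symmetric functions, and the vertices are the products $s_{\lambda^1}\otimes\dots\otimes s_{\lambda^r}$ of Schur functions.

\begin{theorem}[Section~\ref{sec:mult}]
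\label{thm:main}
Let $\G$ be a self-dual graph with parameter $r$, equipped with a positive product for which $\bp$ is central. Then $\G\cong\Y^r$, and this isomorphism identifies $V$ with the algebra $\Lambda^{\otimes r}$. In particular, the structure constants are products of Littlewood--Richardson numbers.
\end{theorem}

The closest earlier result is Zelevinsky's classification of positive self-adjoint Hopf algebras \cite{Zel}. It assumes that all structure constants are integers, and that the adjoint of the product is an algebra homomorphism. The second assumption is a Mackey formula in every pair of degrees. Theorem~\ref{thm:main} retains only its simplest case, $DU-UD=r$, and asks for integrality only of $U$.

Other characterizations of $\Y^r$ assume a lattice structure or an underlying tower of groups. Stanley \cite{Sta} proved that $\Y^r$ is the only distributive $r$-differential lattice, and $\Y$ and $\YF$ are the only $1$-differential lattices \cite{Qin}, \cite{Byr}. Towers of groups were treated by Gaetz \cite{Gae} for $r$ equal to one or a prime. We make no assumptions of this kind.

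Hivert and Nzeutchap, and independently Lam and Shimozono, attached dual graded graphs to combinatorial Hopf algebras, which need not be commutative; see \cite[Section~3]{BLL}. In their construction $D$ is a derivation. We can determine all differential posets that arise in this way.

\begin{corollary}[Section~\ref{sub:hopf}]
\label{cor:hopf}
If an $r$-differential poset has a positive product for which $D$ is a derivation, then the conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}

\subsection{Commuting Pieri operators and Schur processes}

Call $R$ an \emph{incidence operator} if $R(x,y)=0$ unless $x\le y$. Let $r=1$, so that $\G_2$ has two vertices. An operator $R$ of degree two is \emph{nondegenerate} if $R\varnothing$ is not a multiple of $U^2\varnothing$.

\begin{theorem}[Section~\ref{sec:pieri}]
\label{thm:pieri}
Let $\G$ be a self-dual graph with $r=1$. Let $R$ be a nondegenerate incidence operator of degree two which commutes with $U$. Assume one of the following:
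\begin{enumerate}[\upshape(a)]
\item $|R|\le C\,U^2$ for some constant $C$;
\item $[D,R]$ is a scalar multiple of $U$.
\end{enumerate}
Then $\G\cong\Y$, and $R$ is multiplication by a symmetric function.
\end{theorem}

A \emph{system of skew functions} on $\G$ is a family $F_{y/x}\in\Lambda$, homogeneous of degree $|y|-|x|$ and zero unless $x\le y$, with $F_{x/x}=1$ and with $F_{y/x}=\varkappa(x,y)\,p_1$ in degree one, which obeys the branching rule
\[
F_{y/x}(\vec s,\vec t\,)=\sum\nolimits_w F_{w/x}(\vec s\,)\,F_{y/w}(\vec t\,).
\]
Such systems belong to the framework of Fomin's Schur operators \cite{Fom95} and Lam's Boson--Fermion correspondence \cite{Lam}. Let $H(t)$ be the operator whose entries are the one-variable functions $F_{y/x}(t)$. The construction of a Schur process requires a \emph{skew Cauchy identity}
\begin{equation}
\label{eq:cauchy}
H(s)^*H(t)=\Pi(st)\,H(t)H(s)^*
\end{equation}
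for some power series $\Pi$. Every $\G$ has the trivial solution $H(t)=e^{tU}$, which gives only Plancherel measures.

\begin{corollary}[Section~\ref{sub:skew}]
\label{cor:skew}
Let $r=1$, and let $\G$ have a system of skew functions in which the two functions $F_{x/\varnothing}$, $x\in\G_2$, are different. If the system satisfies \eqref{eq:cauchy}, or if its members of degree two are Schur positive, then $\G\cong\Y$.
\end{corollary}

Thus the clone Schur processes sought in \cite{PS} cannot be built from symmetric skew functions that distinguish the two Fibonacci words of weight two.

\subsection{Polynomial functions}

For $v\in\G_k$ and $x\in\G_n$ with $n\ge k$, put $\dim(v,x)\coloneqq U^{n-k}(v,x)$, $\dim x\coloneqq\dim(\varnothing,x)$, and
\[
\phi_v(x)\coloneqq n(n-1)\cdots(n-k+1)\,\frac{\dim(v,x)}{\dim x}.
\]
Set $\phi_v(x)=0$ for $n<k$. Let $\mathcal A_k$ be the span of the $\phi_v$ with $|v|\le k$. On $\Y$ the $\phi_v$ are the shifted Schur functions \cite{OO}, and $\mathcal A_j\mathcal A_k\subset\mathcal A_{j+k}$ under pointwise multiplication \cite{KO}.

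\begin{theorem}[Section~\ref{sec:poly}]
\label{thm:poly}
Let $\G$ be a self-dual graph with $r=1$. If $\mathcal A_2\mathcal A_k\subset\mathcal A_{k+2}$ for all $k$, then $\G\cong\Y$.
\end{theorem}

\subsection*{Outline of the paper}

Like Stanley in the distributive case, we compare $\G$ with $\Y^r$ one level at a time. The difficulty is that the structure constants are unknown real numbers, which have to be determined together with the graph.

Part~\ref{part:1} prepares three tools. In Section~\ref{sec:prelim} we show that a first departure from $\Y^r$ always creates an interval of length two with at least three middle elements. In Section~\ref{sec:liouville} we prove the Liouville theorem, which converts commutation with $U$ into information about commutation with $D$. It is a statement about the behavior of $\G$ at infinity. Section~\ref{sec:short} contains a vanishing result on $\Y$. In Part~\ref{part:2} (Sections~\ref{sec:pieri}--\ref{sec:poly}) we prove the results stated above. Section~\ref{sec:concl} discusses the hypotheses and some open problems.

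\part{Operators Commuting with the Up Operator}
\label{part:1}

In this part we collect the combinatorial and probabilistic tools. None of them involves a product on $V$.

\section{Self-Dual Graphs and Young Diagrams}
\label{sec:prelim}

\subsection{Consequences of the Weyl relation}

Put $K_l\coloneqq V_l\cap\ker D$ and $Z_N\coloneqq r^NN!$. For $u\in\ker D$ we have $DU^Nu=rN\,U^{N-1}u$. This gives the standard orthogonal decomposition (see \cite{Sta})
\begin{equation}
\label{eq:fock}
V_n=\bigoplus_{l=0}^nU^{n-l}K_l,\qquad
\langle U^Nu,U^Nv\rangle=Z_N\langle u,v\rangle\quad\text{for }u,v\in\ker D.
\end{equation}
In particular, $\sum_{x\in\G_n}(\dim x)^2=Z_n$, and the norm of $U^k$ on $V_n$ is $(Z_{n+k}/Z_n)^{1/2}$.

\subsection{Diagrams}

We view a vertex of $\Y^r$ as a finite set of cells in a disjoint union of $r$ quadrants, and call it a \emph{diagram}. Rows are numbered from top to bottom, and we abbreviate $(4,2,1)$ to $421$. A set of cells of $\nu$ is \emph{removable} if its complement in $\nu$ is a diagram. A \emph{corner} is a removable cell, and a \emph{rectangle} is a diagram with exactly one corner. Two cells are \emph{adjacent} if they share a side. At most two rectangles cover a given nonempty diagram, and at most one does if the diagram has two or more cells.

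For a corner $c$, let $h(c)$ and $v(c)$ be the largest numbers of cells removable from its row and from its column, respectively. The cell to the right of $c$ is addable exactly when $v(c)=1$, and the cell below $c$ is addable exactly when $h(c)=1$. We call $c$ \emph{isolated} if $h(c)=v(c)=1$. A partition is determined by the sequence of pairs $(h,v)$ of its corners. If all of them are isolated, it is a staircase.

For $\kappa,\lambda\in\Y$, let $\epsilon(\lambda/\kappa)$ be $1$ if $\lambda$ is $\kappa$ with a horizontal domino added, $-1$ for a vertical domino, and $0$ otherwise. By the Murnaghan--Nakayama rule \cite{Mac}, these are the entries of the operator of multiplication by the power sum $p_2$. This operator commutes with $U$ and $D$.

\subsection{Adding one level}

Suppose that $\G$ agrees with $\Y^r$ up to level $n\ge1$, and identify these levels. Since $DU=UD+r$, the inner products $\langle Ux,Ux'\rangle$ for $x,x'\in\G_n$ are the same as in $\Y^r$. Call $x$ and $x'$ \emph{neighbors} if they have exactly $n-1$ common cells. We obtain:
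\begin{enumerate}[\bf N1.]
\item Two neighbors have exactly one common upper cover, and are joined to it by simple edges. Two distinct diagrams which are not neighbors have none.
\item For $x\in\G_n$, the sum $\sum_y\varkappa(x,y)^2$ is the number of addable cells of $x$.
\end{enumerate}

The lower covers of a vertex $y\in\G_{n+1}$ are therefore pairwise neighbors. If $x,x'$ are two of them, then any further one either contains $x\cap x'$ or lies in $x\cup x'$. Two further ones of different kinds are not neighbors. So either all lower covers of $y$ lie in one diagram with $n+1$ cells, or $y$ is of the following kind.

\begin{definition}
A vertex $y\in\G_{n+1}$ is \emph{thick} if its lower covers are the diagrams $\mu+a$, $a\in A$, where $|\mu|=n-1$ and $A$ is a set of $s\ge3$ addable cells of $\mu$.
\end{definition}

\begin{lemma}
\label{lem:extend}
If $\G$ agrees with $\Y^r$ up to level $n\ge1$ and $\G_{n+1}$ has no thick vertex, then $\G$ agrees with $\Y^r$ up to level $n+1$.
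\end{lemma}

\begin{proof}
For $y\in\G_{n+1}$ with at least two lower covers, let $\nu(y)$ be their union. It has $n+1$ cells and is not a rectangle. Conversely, let $\nu$ be any such diagram. By \textbf{N1}, any two diagrams covered by $\nu$ lie under exactly one $y$, and $\nu(y)=\nu$. So each $x\nearrow\nu$ lies under at least one $y$ with $\nu(y)=\nu$.

Suppose that several vertices $y$ have $\nu(y)=\nu$. Then $\nu$ has at least three corners, and none of these $y$ covers all $x\nearrow\nu$. Hence each $x\nearrow\nu$ lies under at least two of them. By \textbf{N2}, each $x\nearrow\nu$ must then be covered in $\Y^r$ by a rectangle.

This is impossible. If $\nu$ meets two quadrants, then so does $\nu-c$ for a suitable corner $c$. If $\nu$ lies in one quadrant, take a corner $c$ which is neither the highest nor the lowest. Then $\nu-c$ has the same first row and first column as $\nu$, so a rectangle containing it has more than $n+1$ cells.

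Thus each $\nu$ corresponds to exactly one $y$, and they have the same lower covers. Each remaining vertex of $\G_{n+1}$ has a single lower cover $x$. By \textbf{N2}, for fixed $x$ the squares of their multiplicities add up to the number of rectangles covering $x$, which is at most two. So these edges are simple, and the remaining vertices can be matched with the rectangles.
\end{proof}

For $r=1$, a diagram with at most one cell has fewer than three addable cells. Hence every self-dual graph with $r=1$ agrees with $\Y$ up to level three.

\subsection{Relations at a thick vertex}

Let $r=1$, and let $\G$ agree with $\Y$ up to level $n\ge2$. Let $T$ be an incidence operator of degree two which commutes with $U$ and equals $p_2$ on $V_{n-2}$. The entries of $TU=UT$ give
\begin{equation}
\label{eq:TU}
\sum_{z\colon\kappa\nearrow z}T(z,y)=\sum_{x}\epsilon(x/\kappa)\,\varkappa(x,y),
\qquad\kappa\in\Y_{n-2},\quad y\in\G_{n+1}.
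\end{equation}
Let $y$ be thick, with $\mu$ and $A$ as above. The vertices of level $n-1$ below $y$ are $\mu$ and the diagrams $\mu+a-c$, where $a\in A$ and $c$ is a corner of $\mu$ not adjacent to $a$. For such a pair we say that $a$ \emph{sees} $c$, and put
\[
f(a,c)\coloneqq T(\mu+a-c,\,y).
\]
If instead $a$ is adjacent to $c$, we write $\epsilon(c,a)=\pm1$ for the sign of the domino $\{c,a\}$.

\begin{lemma}
\label{lem:relations}
The following relations hold for $a\in A$ and corners $c,c'$ of $\mu$.
\begin{enumerate}[\bf R1.]
\item If a domino $\delta\subset\mu$ containing $c$ is removable from $\mu+a$, then $f(a,c)$ is the sign of $\delta$.
\item If $a$ sees $c$ and $c'\ne c$, then $f(a,c)+f(a,c')=0$.
\item $T(\mu,y)+\sum_{a\text{ sees }c}f(a,c)=\sum_{a\text{ adjacent to }c}\epsilon(c,a)$, with both sums over $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:TU} to $\kappa=\mu+a-\delta$, to $\kappa=\mu+a-c-c'$, and to $\kappa=\mu-c$. In the first two cases $\kappa$ contains $a$, so $\mu+a$ is the only lower cover of $y$ above $\kappa$.
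\end{proof}

\section{A Liouville Theorem}
\label{sec:liouville}

Here $\G$ is an arbitrary self-dual graph. We write $\ad_D R=[D,R]$.

\begin{theorem}
\label{thm:liouville}
Let $R$ be an operator of degree $k\ge1$ which commutes with $U$ and satisfies $|R|\le C\,U^k$. Then $\ad_D^kR$ is the scalar $\langle R\varnothing,U^k\varnothing\rangle$.
\end{theorem}

\begin{proof}
\textbf{Step 1.}
By \eqref{eq:fock}, for $u\in K_l$ we can write $Ru=\sum_jU^jS_ju$ with $S_ju\in K_{l+k-j}$. Extend $S_j$ to $V$ by $S_jU^Nu=U^NS_ju$. Then $S_j$ commutes with $U$ and $D$, and $R=\sum_jU^jS_j$. The entrywise bound on $R$ implies the corresponding bound on operator norms, so
\[
\sum_jZ_{N+j}\|S_ju\|^2=\|RU^Nu\|^2\le C^2\,\frac{Z_{N+l+k}}{Z_{N+l}}\,Z_N\|u\|^2 .
\]
Divide by $Z_N$ and let $N\to\infty$. The right-hand side is $O(N^k)$, whence $S_j=0$ for $j>k$.

Subtracting a multiple of $U^k$ from $R$ and enlarging $C$, we may assume that $S_k\varnothing=0$. Then no $S_ju$ has a component in $K_0$, and therefore
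\begin{equation}
\label{eq:centered}
\sum\nolimits_yR(x,y)\dim y=\langle Rx,U^{n+k}\varnothing\rangle=0,\qquad x\in\G_n .
\end{equation}
It suffices to prove that now $S_k=0$. This gives $\ad_D^kR=0$, while $\ad_D^kU^k$ is a scalar. The value of the scalar in the theorem is then found by applying $\ad_D^kR$ to $\varnothing$.

\medskip\noindent
\textbf{Step 2.}
Let $(X,Y)\in\G_n\times\G_{n+k}$ be the positions of the Plancherel growth process:
\[
\mathbb P(X=x,\,Y=y)=Z_{n+k}^{-1}\,\dim x\,\dim(x,y)\,\dim y .
\]
Both marginals are Plancherel measures. Put $\tau\coloneqq R(X,Y)/\dim(X,Y)$. We have $|\tau|\le C$, and \eqref{eq:centered} says that $\E[\tau\,|\,X]=0$.

For a unit vector $u\in K_l$ and $x\in\G_m$, $m\ge l$, set $g_u(x)\coloneqq\langle U^{m-l}u,x\rangle/\dim x$. Put $b_m\coloneqq Z_{m-l}/Z_m$. From the definitions and \eqref{eq:fock}, for $n\ge l$,
\[
\E[g_u(X)\,|\,Y]=g_u(Y),\qquad\E g_u(X)^2=b_n,\qquad\E g_u(Y)^2=b_{n+k}.
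\]
Consequently, $\E(g_u(Y)-g_u(X))^2=b_n-b_{n+k}$.

\medskip\noindent
\textbf{Step 3.}
For unit vectors $u,v\in K_l$ we have
\begin{align*}
b_{n+k}\langle S_ku,v\rangle
&=Z_{n+k}^{-1}\langle RU^{n-l}u,U^{n+k-l}v\rangle
=\E\bigl[\tau\,g_u(X)\,g_v(Y)\bigr]\\
&=\E\bigl[\tau\,g_u(X)\,\bigl(g_v(Y)-g_v(X)\bigr)\bigr],
\end{align*}
where the last equality uses $\E[\tau\,|\,X]=0$. By the Cauchy--Schwarz inequality,
\[
|\langle S_ku,v\rangle|\le C\,\frac{\sqrt{b_n(b_n-b_{n+k})}}{b_{n+k}} .
\]
Since $b_{n+k}/b_n\to1$, the right-hand side tends to zero as $n\to\infty$. Hence $S_k=0$.
\end{proof}

We also need an analogous statement along a single path. The path below is the chain of singly covering elements used by Miller and Reiner \cite{MR}.

\begin{lemma}
\label{lem:thread}
Let $r=1$. Let $T$ be an operator of degree two which commutes with $U$, with $|T|\le C\,U^2$ and $T\varnothing=(2)-(1,1)$. Then $S\coloneqq[D,T]$ commutes with $D$ and vanishes on $V_2$.
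\end{lemma}

\begin{proof}
The first claim is Theorem~\ref{thm:liouville}. By the Jacobi identity, $S$ also commutes with $U$. Since $S\varnothing=0$, it vanishes on $V_1$ and on $U^2\varnothing=(2)+(1,1)$. Moreover, $S(1,1)$ lies in $K_3$, which is spanned by $(3)-(2,1)+(1,1,1)$. It remains to show that $S((1,1),(3))=0$.

Let $t_0,t_1,t_2$ be the one-row diagrams, and let $u_2=(1,1)$. Suppose that $t_m$ covers only $t_{m-1}$, and that $Ut_{m-1}=t_m+u_m$. Then $DUt_m=2t_m+u_m$. It follows that $Ut_m=t_{m+1}+u_{m+1}$, where $t_{m+1}$ covers only $t_m$, and $u_{m+1}$ covers exactly $t_m$ and $u_m$. This defines $t_m$ and $u_m$ for all $m\ge2$. These vertices, together with $t_0$ and $t_1$, form an order ideal.

Compare the entries of $UT$ and $TU$. The entries at $(t_m,t_{m+3})$ show that $T(t_m,t_{m+2})=1$ for all $m$. Those at $(u_m,u_{m+3})$ show that $\theta\coloneqq T(u_m,u_{m+2})$ does not depend on $m$. Those at $(t_m,u_{m+3})$ give
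\[
1+T(t_m,u_{m+2})=T(t_{m+1},u_{m+3})+\theta,\qquad m\ge1 .
\]
So $T(t_m,u_{m+2})$ is an arithmetic progression with difference $1-\theta$. It is bounded by $2C$, hence $\theta=1$. Finally, $S(u_2,t_3)=T(u_2,u_4)-T(t_1,t_3)=\theta-1=0$.
\end{proof}

\section{Operators of Short Range on the Young Lattice}
\label{sec:short}

Throughout this section, $\G=\Y$.

\begin{proposition}
\label{prop:short}
Let $m\ge3$, and let $S\colon V_m\to V_{m+1}$ satisfy $SU=0$ and $DS=0$. Assume that $S(z,w)=0$ whenever $|z\setminus w|\ge2$. Then $S=0$.
\end{proposition}

The statement fails for $m=2$, which is why Lemma~\ref{lem:thread} is needed.

\begin{proof}
\textbf{Step 1.}
Consider the entries with $|z\setminus w|=1$. Write $\nu=z\cup w$, $z=\nu-B$ and $w=\nu-a$. Here $|\nu|=m+2$, $B$ is a removable pair of cells, and $a\notin B$ is a corner of $\nu$. For fixed $\nu$, denote the entry by $\sigma(B,a)$.

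Let $c\notin B$ be a corner of $\nu-a$. The coefficient of $\nu-a-c$ in $DSz$ vanishes. By the assumption on the range, this reads
\begin{equation}
\label{eq:I}
\begin{cases}
\sigma(B,a)+\sigma(B,c)=0,&\text{if $c$ is a corner of $\nu$},\\
\sigma(B,a)=0,&\text{if $\{a,c\}$ is a domino}.
\end{cases}
\end{equation}
Next, let $Q$ be a removable set of three cells of $\nu$ with $a\notin Q$. The coefficient of $w$ in $SU(\nu-Q)$ vanishes, that is,
\begin{equation}
\label{eq:II}
\sum_{B\subset Q\text{ removable},\ |B|=2}\sigma(B,a)=0 .
\end{equation}

\medskip\noindent
\textbf{Step 2.}
Suppose that $\sigma(B,a)\ne0$. By \eqref{eq:I}, $\nu$ has at most two corners outside $B$, and all of them are isolated. Here we use that a removable domino at a corner outside $B$ is disjoint from $B$. If $\nu$ is a staircase, then $B$ consists of two corners, and $\nu$ is $321$ or $4321$.

Otherwise, $\nu$ has a corner $b$ which is not isolated, and $b\in B$. We claim that $\sigma(\delta,a)\ne0$ for some removable domino $\delta\ni b$. This is clear if $B$ is a domino. If $B$ consists of two corners, it follows from \eqref{eq:II} with $Q=B\cup\delta$. Hence $\nu$ has one or two corners besides $b$, and they are isolated.

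If both dominoes $\delta,\delta'$ at $b$ are removable, then $Q=\delta\cup\delta'$ gives $\sigma(\delta',a)=-\sigma(\delta,a)\neq0$. A third corner $c$ is then impossible, because $Q=\delta+c$ and $Q=\delta'+c$ would give $\sigma(\delta,a)=-\sigma(\{b,c\},a)=\sigma(\delta',a)$. Finally, taking for $Q$ three cells in one row or one column, we see that $h(b),v(b)\le2$.

So either $(h(b),v(b))$ is $(2,1)$ or $(1,2)$ and $\nu$ has two or three corners, or it is $(2,2)$ and $\nu$ has two corners. The second column of the table lists the resulting $\nu$ up to transposition. The third column contains every possible $z=\nu-B$, including transposes.
\[
\begin{array}{|c|l|l|l|}
\hline
m&\nu&\mathcal E_m&\text{test diagrams}\\
\hline
3&32&3,\ 111&2,\ 11\\
4&321&31,\ 22,\ 211&3,\ 111,\ 21\\
5&331,\ 421&32,\ 311,\ 221&31,\ 22,\ 211\\
6&431&42,\ 411,\ 321,\ 3111,\ 2211&41,\ 32,\ 221,\ 2111,\ 311\\
7&432&43,\ 421,\ 331,\ 322,\ 3211,\ 2221&411,\ 42,\ 33,\ 3111,\ 2211,\ 222\\
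8&4321&431,\ 422,\ 4211,\ 332,\ 3311,\ 3221&43,\ 2221,\ 4111,\ 421,\ 3211,\ 331\\
\hline
\end{array}
\]
For $m\ge9$, let $\mathcal E_m$ be empty.

\medskip\noindent
\textbf{Step 3.}
Let $z\notin\mathcal E_m$. Then $Sz$ is supported on the upper covers of $z$. If such a cover $w$ has another lower cover $z'$, then the coefficient of $z'$ in $DSz$ equals $S(z,w)$, so $S(z,w)=0$. At most one cover of $z$ is a rectangle, and $D$ kills no single nonempty diagram. Hence $Sz=0$.

For each $w$, the vector $g=S^*w$ is therefore supported on $\mathcal E_m$. It also satisfies $Dg=0$, because $SU=0$. Consider the coefficients of the test diagrams in $Dg$. For $m=3,4,7,8$, they form a triangular system in the order listed, and $g=0$. For $m=5$, they say that the three coordinates of $g$ have zero pairwise sums, so $g=0$. For $m=6$, the first four give
\[
g_{411}=-g_{42}=g_{321}=-g_{2211}=g_{3111},
\]
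and the last gives $g_{411}+g_{321}+g_{3111}=0$. So again $g=0$.
\end{proof}

\part{Rigidity}
\label{part:2}

We now prove the main results. In each case the task is to rule out thick vertices, after which Lemma~\ref{lem:extend} adds the next level.

\section{Commuting Pieri Operators}
\label{sec:pieri}

\subsection{Proof of Theorem~\ref{thm:pieri}}

Since $R$ is nondegenerate, some combination $T=\alpha R+\beta U^2$ with $\alpha\ne0$ satisfies $T\varnothing=(2)-(1,1)$. Put $S\coloneqq[D,T]$. In case (b), $S$ is a multiple of $U$ which kills $\varnothing$, so $S=0$. In case (a), Lemma~\ref{lem:thread} applies. In both cases, $S$ commutes with $U$ and $D$ and vanishes on $V_0$, $V_1$ and $V_2$.

We prove by induction on $n\ge2$ that $\G$ agrees with $\Y$ up to level $n$, and that $T=p_2$ on $V_j$ for $j\le n-2$. This holds for $n=2$. Assume it for some $n$.

\medskip\noindent
\textbf{Step 1: $S$ vanishes on $V_{n-1}$.}
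We may suppose that $n\ge4$. As $[D,p_2]=0$, the operator $S$ vanishes on $V_{n-2}$. Its restriction to $V_{n-1}$ thus satisfies $SU=0$ and $DS=0$. For $z\in\Y_{n-1}$ and $w\in\Y_n$,
\begin{equation}
\label{eq:S}
S(z,w)=\sum_{y'\in\G_{n+1}}T(z,y')\,\varkappa(w,y')-\sum_{\kappa\nearrow z}\epsilon(w/\kappa).
\end{equation}
A term of the first sum can be nonzero only if $z\nearrow x\nearrow y'$ for some $x$ which equals $w$ or is a neighbor of $w$. So both sums vanish when $|z\setminus w|\ge2$, and Proposition~\ref{prop:short} applies.

\medskip\noindent
\textbf{Step 2: a fourth relation.}
Suppose that $y\in\G_{n+1}$ is thick, and use the notation of Lemma~\ref{lem:relations}. We claim:
\begin{enumerate}
\item[\bf R4.] \emph{If $a'\in A$ is adjacent to a corner $c$ of $\mu$, and $a\in A$ sees $c$, then $f(a,c)=\epsilon(c,a')$.}
\end{enumerate}
Take $z=\mu+a-c$ and $w=\mu+a'$ in \eqref{eq:S}. The second sum equals $\epsilon(c,a')$. In the first sum, $x$ lies between $z$ and $z\cup w$. These two diagrams differ by the domino $\{c,a'\}$, so $x=\mu+a$, and $y'=y$ by \textbf{N1}. The first sum is therefore $f(a,c)$, and the claim follows from Step~1.

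\medskip\noindent
\textbf{Step 3: there is no thick vertex.}
Suppose that $a'\in A$ is adjacent to a corner $c$. Since $s\ge3$, some element of $A$ sees $c$. The two cells which can be adjacent to $c$ give opposite signs, so by \textbf{R4} only $a'$ is adjacent to $c$. Now \textbf{R3} and \textbf{R4} give
\[
T(\mu,y)=-(s-2)\,\epsilon(c,a').
\]
Hence all adjacent pairs have the same sign. After transposing all diagrams and replacing $T$ by $-T$ if necessary, we may assume that no cell of $A$ lies directly below a corner of $\mu$.

Choose $a_1,a_2,a_3\in A$, ordered from top to bottom. For $i=2,3$, let $c_i$ be the last cell of the row of $\mu$ just above $a_i$. It is a corner. Since $a_i$ is not directly below it, $a_i$ sees $c_i$ and $h(c_i)\ge2$. If $a\in A\setminus\{a_i\}$ sees $c_i$, then the horizontal domino at $c_i$ is removable from $\mu+a$, so $f(a,c_i)=1$ by \textbf{R1}. Note that $a_1$ sees $c_3$ and $a_3$ sees $c_2$. There are three cases.
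\begin{enumerate}[$\bullet$]
\item If $a_1$ sees $c_2$, then $f(a_1,c_2)=f(a_1,c_3)=1$ by \textbf{R1}.
\item If $a_1$ is adjacent to $c_2$ and $a_2$ sees $c_3$, then $f(a_2,c_2)=1$ by \textbf{R4}, and $f(a_2,c_3)=1$ by \textbf{R1}.
\item If $a_1$ is adjacent to $c_2$ and $a_2$ is adjacent to $c_3$, then $f(a_3,c_2)=f(a_3,c_3)=1$ by \textbf{R4}.
\end{enumerate}
Each case contradicts \textbf{R2}. By Lemma~\ref{lem:extend}, $\G$ agrees with $\Y$ up to level $n+1$.

\medskip\noindent
\textbf{Step 4: $T=p_2$ on $V_{n-1}$.}
Let $L\coloneqq T-p_2\colon V_{n-1}\to V_{n+1}$. We have $LU=0$ by the induction hypothesis, and $DL=0$ by Step~1. Suppose that $L(z,\nu)\ne0$, so that $z\subset\nu$. If $\nu$ had a corner $c\in z$, then $L(z,\nu)$ would be the coefficient of $\nu-c$ in $DLz$, which is zero. So all corners of $\nu$ lie in $\nu\setminus z$.

If $\nu$ has two corners, they determine $z$. Then $L^*\nu$ is a nonzero multiple of $z$, contrary to $DL^*=0$. Hence $Lz$ is a combination of rectangles. Distinct rectangles with $n+1\ge3$ cells have distinct lower covers, so $DLz=0$ forces $Lz=0$. This completes the induction, and proves Theorem~\ref{thm:pieri}.\qed

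\subsection{Proof of Corollary~\ref{cor:skew}}
\label{sub:skew}

Write $H(t)=1+tU+t^2R+\cdots$. The branching rule and the symmetry of the $F_{y/x}$ give $H(s)H(t)=H(t)H(s)$, so the incidence operator $R$ commutes with $U$. In degree two,
\[
F_{y/x}=R(x,y)\,s_{(2)}+\bigl(U^2(x,y)-R(x,y)\bigr)\,s_{(1,1)} .
\]
Thus $R$ is nondegenerate, and Schur positivity means that $0\le R\le U^2$. If \eqref{eq:cauchy} holds, then $\Pi(0)=1$, and the coefficient of $st^2$ gives $[D,R]=\Pi'(0)\,U$. In either case Theorem~\ref{thm:pieri} applies.\qed

\section{Classification of Multiplicative Graphs}
\label{sec:mult}

In Sections~\ref{sub:axes}--\ref{sub:product} we prove Theorem~\ref{thm:main}. Let $R_v$ be the operator of right multiplication by a vertex $v$. It commutes with $U$ by associativity. Since $\bp$ is central and $\bp^k=\sum_{v\in\G_k}\dim v\cdot v$, we have
\[
\sum\nolimits_{v\in\G_k}\dim v\cdot R_v=U^k,\qquad\text{and so}\qquad0\le R_v\le U^{|v|}.
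\]
Write $R_i$ for $R_{e_i}$. Theorem~\ref{thm:liouville} gives
\begin{equation}
\label{eq:DRi}
[D,R_i]=1,\qquad i=1,\dots,r .
\end{equation}

\subsection{The coordinate subgraphs}
\label{sub:axes}

Let $\G^i$ be the order ideal of all vertices which lie above no $e_j$ with $j\ne i$. Let $V^i$ be its span, and $\pi_i$ the orthogonal projection onto $V^i$.

\begin{lemma}
\label{lem:axes}
On $V^i$ we have $R_i=\pi_iU$. Moreover, $\G^i\cong\Y$.
\end{lemma}

\begin{proof}
We first show by induction on $|x|$ that $R_ix\in V^i$ for $x\in\G^i$. This is clear for $x=\varnothing$. Otherwise, \eqref{eq:DRi} gives $DR_ix=R_iDx+x\in V^i$. Since $R_ix\ge0$, every vertex in its support has all its lower covers in $\G^i$. Such a vertex has level at least two, so it lies in $\G^i$.

For $j\ne i$ we have $0\le xe_j\le\bp^{|x|}e_j=U^{|x|}e_j$, so $\pi_iR_j=0$. Hence $R_i=\pi_iU$ on $V^i$. This is the up operator of $\G^i$. By \eqref{eq:DRi}, $\G^i$ is a self-dual graph with parameter one.

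Let $v,v'$ be its two vertices of level two. Then $e_i^2=v+v'$, so $R_v+R_{v'}=R_i^2$. The operator $T=R_v-R_{v'}$ thus preserves $V^i$, and $|T|\le R_i^2$. Being an incidence operator, $T$ also preserves the orthogonal complement of $V^i$. So it commutes with $\pi_iU$. Theorem~\ref{thm:pieri}(a) now gives $\G^i\cong\Y$.
\end{proof}

\subsection{The whole graph}

Give color $i$ to the cells of the $i$-th quadrant. We show by induction on $n\ge1$ that $\G$ agrees with $\Y^r$ up to level $n$, and that $R_i$ acts on $V_{n-1}$ by adding a cell of color $i$ in all possible ways. This is clear for $n=1$. Assume it for some $n$.

Let $y\in\G_{n+1}$ cover two distinct diagrams $x$ and $x'$. The entry of \eqref{eq:DRi} at $(x,x')$, together with \textbf{N1}, gives
\begin{equation}
\label{eq:parallel}
R_i(x,y)=R_i(x\cap x',\,x').
\end{equation}
The right-hand side is $1$ if the cell $x'\setminus x$ has color $i$, and $0$ otherwise.

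Suppose that $y$ is thick, with lower covers $\mu+a$, $a\in A$. Since $|A|\ge3$, \eqref{eq:parallel} shows that all cells of $A$ have the same color $i$, and that $R_i(\mu+a,y)=1$. Suppose that $\mu$ has a corner $c$ of another color, and put $z=\mu+a-c$. The only vertex strictly between $z$ and $y$ is $\mu+a$. So $UR_i=R_iU$ gives $R_i(z,\mu+a)=R_i(\mu+a,y)$, that is, $0=1$. Hence all cells of $\mu$ have color $i$, and $y\in\G^i$.

By Lemma~\ref{lem:axes}, however, an interval of length two in $\G^i$ has at most two middle elements. So there is no thick vertex, and Lemma~\ref{lem:extend} adds level $n+1$. The claim about $R_i(x,y)$ follows from \eqref{eq:parallel} when $y$ is not a rectangle. When $y$ is a rectangle, it follows from Lemma~\ref{lem:axes} and $\sum_iR_i=U$. Thus $\G\cong\Y^r$.

\subsection{The product}
\label{sub:product}

We use the ring theorem of Kerov and Vershik (see \cite{BO}, \cite{GO}). It states that on a multiplicative graph, a nonnegative harmonic function $\varphi$ with $\varphi(\varnothing)=1$ is extremal if and only if its linear extension is an algebra homomorphism. Harmonicity means that $\varphi\circ U=\varphi$.

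Take finite nonnegative alphabets $\vec z_1,\dots,\vec z_r$ with total sum one, and set
\[
\varphi(\lambda^1,\dots,\lambda^r)\coloneqq s_{\lambda^1}(\vec z_1)\cdots s_{\lambda^r}(\vec z_r).
\]
By the ring theorem for $\Lambda^{\otimes r}$, this harmonic function is extremal. Extremality depends only on the graph. For the given product, $\varphi\circ R_v$ is nonnegative and harmonic, and it is at most $\varphi\circ U^{|v|}=\varphi$. It is therefore a multiple of $\varphi$. Evaluating at $\varnothing$, we get $\varphi(xv)=\varphi(x)\varphi(v)$.

So the given product $xv$ and the product in $\Lambda^{\otimes r}$ take the same value under every such $\varphi$. These functionals separate the points of each $V_n$, and the two products coincide. This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:hopf}}
\label{sub:hopf}

Let $R\ge0$ be right multiplication by $\bp$. It is enough to show that $R=U$. Associativity and the Leibniz rule give $[U,R]=0$ and $[D,R]=r$. Clearly $R=U$ on $V_0$. Suppose that $R=U$ on $V_{n-1}$. Then $DR=DU$ on $V_n$, and $RU=U^2$ on $V_{n-1}$.

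Let $x\in\G_n$ and $x\nearrow y$. Recall that two distinct elements of a differential poset have at most one common upper cover \cite[Proposition~1.2]{Sta}. If $y$ covers some $x'\ne x$, then
\[
R(x,y)\le\langle DRx,x'\rangle=\langle DUx,x'\rangle=1 .
\]
If not, choose $z\nearrow x$. Then $R(x,y)\le\langle RUz,y\rangle=\langle U^2z,y\rangle=1$.

On the other hand, $\sum_{y\colon x\nearrow y}R(x,y)=\langle DUx,x\rangle$ is the number of upper covers of $x$. So all these entries equal one. The vector $Rx-Ux$ is then nonnegative and is killed by $D$, so it is zero.\qed

\section{Polynomial Functions}
\label{sec:poly}

In this section we prove Theorem~\ref{thm:poly}. Let $\Phi\coloneqq\frac12(\phi_{(2)}-\phi_{(1,1)})$, and use the same letter for the diagonal operator $x\mapsto\Phi(x)\,x$.

\subsection{A commuting operator}

In the completion $\prod_nV_n$ we have, for $v\in\G_k$,
\[
e^Uv=\sum\nolimits_x\phi_v(x)\,\frac{\dim x}{|x|!}\,x .
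\]
The hypothesis $\Phi\phi_v\in\mathcal A_{k+2}$ therefore says that $e^{-U}\Phi e^Uv$ has no components of degree above $k+2$. Its component of degree $k+3$ is $-\frac16(\ad_U^3\Phi)\,v$. Hence the incidence operator $T\coloneqq[U,[U,\Phi]]$ commutes with $U$. Its entries are
\begin{equation}
\label{eq:TPhi}
T(z,y)=\sum\nolimits_x\varkappa(z,x)\,\varkappa(x,y)\,\bigl(\Phi(y)-2\Phi(x)+\Phi(z)\bigr).
\end{equation}

Suppose that $\G$ agrees with $\Y$ up to level $n\ge2$. Write $\bar c$ for the content of a cell $c$, that is, its column number minus its row number. By the Frobenius formula for the character of a transposition (see \cite[I.7]{Mac}), $\Phi(\lambda)=\sum_{c\in\lambda}\bar c$ for $|\lambda|\le n$. Then \eqref{eq:TPhi} gives $T=p_2$ on $V_{n-2}$, which is a familiar property of the cut-and-join operator. So Lemma~\ref{lem:relations} applies.

We have no bound on $T$, and cannot use Theorem~\ref{thm:pieri}. Instead we use the special form \eqref{eq:TPhi}.

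\subsection{Excluding thick vertices}

Suppose that $y\in\G_{n+1}$ is thick, and put $\Gamma\coloneqq\Phi(y)-\Phi(\mu)$. By \eqref{eq:TPhi},
\begin{equation}
\label{eq:fPhi}
f(a,c)=\Gamma-\bar a-\bar c .
\end{equation}
For a corner $c$ of $\mu$, let $k_c\in\{0,1,2\}$ be the number of cells of $A$ adjacent to $c$. Distinct corners have distinct contents, and so do distinct addable cells. We draw three conclusions.

\begin{enumerate}[(i)]
\item \emph{If $\mu$ has a corner $c$ which is not isolated, then $s=3$, $k_c=1$, and $(h(c),v(c))$ is $(2,1)$ or $(1,2)$.}
By symmetry, let $c=(i,j)$ have $h(c)\ge2$. The horizontal domino at $c$ is removable from $\mu+a$ unless $a$ is $(i,j+1)$ or $(i+1,j-1)$. By \textbf{R1} and \eqref{eq:fPhi}, it is removable for at most one $a\in A$. So $s=3$ and both of these cells belong to $A$, which gives the claim.
\item \emph{Each $a\in A$ sees at most two corners.}
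Otherwise \textbf{R2} would make $f(a,\cdot)$ vanish at three corners, contrary to \eqref{eq:fPhi}.
\item \emph{The number $(s-2k_c)\,\bar c+k_c\Gamma$ does not depend on the corner $c$.}
Indeed, $\epsilon(c,a)=\bar a-\bar c$ for adjacent cells, so by \textbf{R3} this number equals $T(\mu,y)+s\Gamma-\sum_{a\in A}\bar a$.
\end{enumerate}

\medskip\noindent
\textbf{The case $s\ge4$.}
By (i), $\mu$ is a staircase, with $d\ge3$ corners. Its two extreme addable cells see $d-1$ corners each, and the other $d-1$ addable cells see $d-2$. By (ii), we must have $\mu=321$, with $A$ consisting of all four addable cells. Then \textbf{R2} gives $\Gamma=2$ for the top cell and $\Gamma=-2$ for the bottom cell, a contradiction.

\medskip\noindent
\textbf{The case $s=3$.}
By (iii), the numbers $k_c$ are distinct. So $\mu$ has at most three corners and at most four addable cells. By (i), a corner with $k_c=0$ is isolated, and would be adjacent to two addable cells outside $A$. This is impossible. Hence $\mu$ has exactly two corners, and $A$ consists of all its addable cells. One corner $c'$ has $k_{c'}=2$ and is isolated. The other corner $c$ has $k_c=1$ and is not. By (i), up to transposition $\mu$ is $32$ or $31$. By (iii), $\Gamma=\bar c+\bar c'$.

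If $\mu=32$, then $\bar c=0$ and $\Gamma=2$. For $a=(1,4)$, formula \eqref{eq:fPhi} gives $f(a,c)=-1$, whereas \textbf{R1} gives $f(a,c)=1$.

If $\mu=31$, then $y$ covers $41$, $32$ and $311$. The only other neighbor of $41$ is $5$. By \textbf{N1} and \textbf{N2}, some $y'\in\G_6$ covers $41$ alone, through a simple edge. Put $\gamma=\Phi(y')-\Phi(41)$. By \eqref{eq:TPhi}, $T(31,y')=\gamma-3$ and $T(4,y')=\gamma+1$. Relation \eqref{eq:TU} for $y'$ gives $\gamma-3=1$ when $\kappa=21$, and $2\gamma-2=0$ when $\kappa=3$. These are incompatible.

\medskip
So there is no thick vertex. Lemma~\ref{lem:extend} and induction on $n$ prove Theorem~\ref{thm:poly}.\qed

\section{Concluding Remarks}
\label{sec:concl}

\subsection{The hypotheses of Theorem~\ref{thm:main}}

Each of the four main assumptions is needed.
\begin{enumerate}[$\bullet$]
\item \emph{Centrality of $\bp$.} Okada's clone Schur functions \cite{Oka} give a positive product on $\YF$.
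\item \emph{Integrality of $U$.} The algebra $\R[\bp]$ with the basis $\bp^n/\sqrt{n!}$ satisfies all the other assumptions.
\item \emph{The Weyl relation.} The Pascal triangle is multiplicative and has simple edges.
\item \emph{Positivity.} By \eqref{eq:fock}, every self-dual graph has a commutative product with $Ux=\bp x$. It suffices to declare the product of any two elements of $\bigoplus_{l\ge1}K_l$ to be zero.
\end{enumerate}

\subsection{Higher degrees and higher parameters}

Theorems~\ref{thm:pieri} and~\ref{thm:poly} are proved only for $r=1$. In addition, the induction in Theorem~\ref{thm:pieri} starts from an operator which is already nontrivial on level two. Theorem~\ref{thm:liouville} has neither restriction, which suggests two questions.

\begin{problem}
Let $\G\not\cong\Y$ be a $1$-differential poset. Is every operator $R$ with $[U,R]=0$ and $|R|\le C\,U^k$ a multiple of $U^k$?
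\end{problem}

\begin{problem}
For $r\ge2$, is $\Y^r$ the only self-dual graph on which the spaces $\mathcal A_k$ form a filtered algebra?
\end{problem}

\subsection{Growth}

Stanley \cite{Sta} suggested that $\Y^r$ has the smallest levels among $r$-differential posets. This fails on level four for $r\ge3$ \cite{Dai}. Our results do not settle the case $r=1$, nor the asymptotic form of the question studied in \cite{SZ}. They do show that a counterexample can be neither multiplicative nor of Hopf algebraic origin.

\begin{problem}
Is $\Y$ the only $1$-differential poset whose levels grow subexponentially?
\end{problem}

\end{document}
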